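# GLOBAL ANOMALIES OF AXIONIC DEFECTS AND THE LIMITS OF THEIR CANCELLATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izquierdo and Townsend showed that a perturbative anomaly of a $p$-brane defect that is compensated by inflow from a $d$-dimensional spacetime can also be cancelled on the worldvolume, by a Green–Schwarz coupling to the dual $(p+1)$-form. We determine when this remains true once flux quantization and global anomalies are included. It holds for every choice of background fields if and only if $d\ge 2p+6$ for odd $p$, or $d\ge 2p+5$ for even $p$. In this range it extends to arbitrary normal bundles and modified Bianchi identities. Below it there is a finite obstruction group, and we find exactly which primes can divide its order. We compute this group for the gravitational anomalies of strings and fivebranes in every dimension. In particular, the net number of hypermultiplets on a fivebrane in $d\ge10$ must be a multiple of 30. The heterotic and type IIA fivebranes have an anomaly of order eight that no additional gauge field can cancel.

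## 1. Introduction

Consider a Dirac fermion in four dimensions whose mass has a varying phase $\theta$. Integrating it out produces, up to a sign, the gravitational coupling
$$
S_{ax}=\frac1{12}\int\theta\,\lambda ,\qquad \lambda=\tfrac12p_1 . \tag{1.1}
$$
This respects the periodicity of $\theta$ on spin manifolds. The inflow from it compensates the anomaly of the chiral fermion on an axion string [1].

Izquierdo and Townsend [2] proved that such an anomaly can equally be cancelled on the defect itself. One replaces the axion, in general a $(d-p-3)$-form $b$, by its dual $\tilde b$. The Bianchi identity of $\tilde b$ is modified, and its minimal coupling to the $p$-brane is then a Green–Schwarz (GS) term. They concluded that an anomaly-free spacetime theory always gives the brane an anomaly-free action of its own.

Their proof uses differential forms and descent, and (1.1) shows that something more is involved globally. The dual field strength would have to satisfy $d\tilde h=\lambda/12$. The right-hand side has integer integrals over spin four-manifolds, which is what inflow needs. It is not an integral cohomology class, which is what a two-form gauge field needs.

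Much has been learned since [2]. Inflow onto fivebranes has been verified with the normal bundle included [3,4], and extended to global anomalies [5,6,7]. Defect anomalies have been formulated in bordism theory [8]. GS terms have been constructed globally when the necessary cohomology classes exist [9,10]. Sati, Schreiber and Stasheff noticed a factor of eight between the heterotic eight-form and the corresponding integral class [11]. To our knowledge, none of this work decides when the two mechanisms are equivalent.

We shall answer this question for all $p$ and $d$. Put
$$
q=d-p-2,\qquad n=p+3, \tag{1.2}
$$
so that $q\geq1$ is the degree of the field strength $h$ of $b$, and $n\ge3$ is the degree of the brane's anomaly polynomial. The mechanisms are equivalent for all backgrounds precisely when $n<2\lceil q/2\rceil$. More generally, a prime $\ell$ can obstruct their equivalence precisely when $n\ge2\lceil q/2\rceil(\ell-1)$.

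We treat strings first, then the general case, and then fivebranes. We end with the heterotic and type IIA fivebranes, which were the principal applications in [2].

## 2. Inflow and the GS mechanism for global anomalies

The flux of $b$ is a class $x\in H^q(\,\cdot\,;\mathbb Z)$, classified by the Eilenberg–MacLane space $K_q=K(\mathbb Z,q)$. The tangent bundle and all other fields are classified by a connected complex $\mathcal B$ of finite type with a map to $BSO$. An example is $BSpin\times BG$. We write $M\mathcal B$ for the associated bordism spectrum.

We adopt two standard physical postulates. Everything else is derived from them and from the results in topology that we quote.

The first is that anomalies and topological couplings are invertible field theories, whose deformation classes in dimension $k-1$ form the Anderson dual group $I^k(M\mathcal B)$ [12]. For any spectrum $E$ there is an exact sequence
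$$
0\to{\rm Ext}(\pi_{k-1}E,\mathbb Z)\to I^k(E)\to{\rm Hom}(\pi_kE,\mathbb Z)\to0 . \tag{2.1}
$$
The right-hand term is the anomaly polynomial and the left-hand term contains the global anomalies. Thus every polynomial with integer integrals on closed manifolds belongs to some invertible theory. Also, $I^k(E)=0$ if $\pi_{k-1}E=0$ and $\pi_kE$ is finite.

The second is the inflow formula [4,6,7,8]. The brane's anomaly is evaluated on closed $(p+2)$-manifolds $W$, and it equals the bulk phase on the sphere bundle of the normal bundle $N$. Until Section 4 we take $N$ to be framed and $dh=0$. Overall signs will play no role.

An axionic coupling is then a class $c\in I^{d+1}(M\mathcal B\wedge K_q)$. The anomaly of the unit-charge brane is its restriction along $S^q\to K_q$, which lies in $I^n(M\mathcal B)$. Let
$$
\mathcal A_q\subset I^n(M\mathcal B) \tag{2.2}
$$
be the group of all anomalies obtained in this way. If the polynomial of $c$ is $xP$ plus terms of higher order in $x$, the anomaly polynomial of the brane is $P$. Since $K_1=S^1$, the group $\mathcal A_1$ is all of $I^n(M\mathcal B)$. The map $\Sigma K_q\to K_{q+1}$ shows that, at fixed $p$,
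$$
\mathcal A_{q+1}\subset\mathcal A_q . \tag{2.3}
$$

We turn to the GS mechanism. The Anderson self-duality of $H\mathbb Z$ and the Thom isomorphism give a map
$$
j:\ H^n(\mathcal B;\mathbb Z)=I^n(M\mathcal B\wedge H\mathbb Z)\longrightarrow I^n(M\mathcal B), \tag{2.4}
$$
which sends a class $Y$ to its Chern–Simons theory. A $(p+1)$-form gauge field with $d\tilde h=Y$ is a trivialization of a differential refinement of $Y$, and its minimal coupling to the brane has anomaly $j(Y)$ [9,10]. The mechanism of [2] therefore works exactly for anomalies in the image of $j$. We say that these are of *GS type*.

The two mechanisms can now be compared. With $T_q=\Sigma^{-q}\Sigma^\infty K_q$, the unit map of $H\mathbb Z$ factors as
$$
S^0\longrightarrow T_q\longrightarrow H\mathbb Z . \tag{2.5}
$$
Anomalies from inflow are those that extend over $M\mathcal B\wedge T_q$. Those of GS type extend over $M\mathcal B\wedge H\mathbb Z$. Hence ${\rm im}\,j\subset\mathcal A_q$, and the obstruction to equivalence is
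$$
\mathcal O_q=\mathcal A_q/{\rm im}\,j . \tag{2.6}
$$
This group is finite because $j$ is a rational isomorphism. Its finiteness is the perturbative theorem of [2] in the present language.

Let $\Phi_q$ be the fibre of $T_q\to H\mathbb Z$. The Freudenthal theorem gives $\pi_kT_q=0$ for $0<k<q$, and $K_q$ is rationally a sphere when $q$ is odd. Therefore
$$
\Phi_q\ \hbox{is $(q-1)$-connected, and has finite homotopy groups if $q$ is odd.} \tag{2.7}
$$

## 3. Anomaly cancellation for strings

Take $p=1$ and $\mathcal B=BSpin$. Since $\Omega_3^{spin}=0$ and $\Omega_4^{spin}$ is generated by $K3$, an anomaly is determined by its polynomial $r\lambda/24$. The integer $r=2(c_L-c_R)$ counts Majorana–Weyl fermions. The group $H^4(BSpin;\mathbb Z)$ is generated by $\lambda$, so the anomaly is of GS type if and only if $24\mid r$.

We claim that inflow supplies exactly the multiples of the following values:
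$$
\begin{array}{c|cccc}
d&4&5&6,\,7&\ge8\\ \hline
r&1&2&12&24\\
\mathcal O_q&\mathbb Z/24&\mathbb Z/12&\mathbb Z/2&0
\end{array} \tag{3.1}
$$
The first column is the case $q=1$. For $d=5$ the coupling has polynomial $r\,x\lambda/24+\kappa x^3$. On $(S^2)^3$, with $x$ the sum of the generators, integrality gives $6\kappa\in\mathbb Z$. On $\mathbb{CP}^3$ it gives $r/12+\kappa\in\mathbb Z$. Hence $r$ is even, and the Dirac index $x^3/6-x\lambda/12$ realizes $r=-2$.

For $d=6$ there is no nonlinear term. Let $u$ denote a hyperplane class and $t$ the generator of $H^1(S^1)$. On $S^1\times\mathbb{CP}^3$ with $x=tu$ we have $\int x\lambda=2$, so $12\mid r$. This normalization agrees with the computation of $\Omega_7^{spin}(K_3)$ in [13].

For $d=7$, Wu's formula makes $(x\lambda-x^2)/2$ integral on spin eight-manifolds, which realizes $r=12$. By (2.3) the answer is 12 in both dimensions. For $d\geq8$ the polynomial is again linear in $x$, and on $S^{q-4}\times\mathbb{HP}^2$ we can arrange $\int x\lambda=1$. Hence $24\mid r$.

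Gauge fields add no further obstruction when $d\ge6$. For $\mathcal B=BSpin\times Z$, with $Z$ connected, all our groups split into a gravitational summand and a summand obtained by smashing with $Z$. For $q\ge3$, (2.7) shows that $MSpin\wedge Z\wedge\Phi_q$ is 3-connected with finite $\pi_4$. Its group $I^4$ vanishes, so in the second summand every anomaly from inflow is of GS type.

Thus the string of (1.1), which has $|r|=2$, fails the global test, whereas every string in $d\ge8$ passes it.

## 4. Anomaly cancellation for p-branes in d dimensions

We now allow an arbitrary normal bundle and a Bianchi identity
$$
dh=X,\qquad X\in H^{q+1}(\mathcal B;\mathbb Z). \tag{4.1}
$$
The fields, including $b$, are classified by the homotopy fibre $\mathcal B'$ of $X:\mathcal B\to K_{q+1}$. The class $X$ has a canonical lift $U\in H^{q+1}(\mathcal B,\mathcal B';\mathbb Z)$.

The spacetime matter may have an anomaly in $I^{d+2}(M\mathcal B)$. A consistent theory includes a trivialization of this anomaly over $\mathcal B'$. It therefore defines a class
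$$
\alpha\in I^{d+2}(R),\qquad R={\rm cofibre}\,(M\mathcal B'\to M\mathcal B). \tag{4.2}
$$
When $X=0$ we have $R=\Sigma M\mathcal B\wedge K_q$, and $\alpha$ is the coupling $c$ of Section 2.

Around a brane of charge $m$, the fields on the disc and sphere bundles define a map
$$
(D(N),S(N))\to(\mathcal B,\mathcal B') \tag{4.3}
$$
under which $U$ pulls back to $m$ times the Thom class of $N$. The brane's anomaly is the pullback of $\alpha$, desuspended along the $q+1$ normal directions.

Our first result is as follows. *Suppose that*
$$
n<2\lceil q/2\rceil . \tag{4.4}
$$
*Then every $\alpha$ equals $j(U\cup Y)$ for a unique $Y\in H^n(\mathcal B;\mathbb Z)$. The complete anomaly of a brane of charge $m$, including its global and normal bundle parts, is $m\,j(Y|_W)$.* Here $j$ is also used for the relative version of (2.4).

To prove this, compose the Thom diagonal with $U$ to obtain
$$
\varphi:\ R\longrightarrow M\mathcal B\wedge(\mathcal B/\mathcal B')\longrightarrow M\mathcal B\wedge\Sigma^{q+1}H\mathbb Z . \tag{4.5}
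$$
The group $I^{d+2}$ of the target is $H^n(\mathcal B;\mathbb Z)$, and $\varphi^*Y=j(U\cup Y)$.

Filter $\mathcal B$ by skeleta. Over a $k$-cell both the fibration and the tangent bundle are trivial. On the corresponding filtration quotient, $\varphi$ is therefore the $(k+q+1)$-fold suspension of $T_q\to H\mathbb Z$. The fibre $\Psi$ of $\varphi$ is thus built from copies of $\Sigma^{k+q+1}\Phi_q$ with $k\ge0$. By (2.7) it is $2q$-connected, and its homotopy groups are finite if $q$ is odd. From (2.1),
$$
I^k(\Psi)=0\qquad\hbox{for }\ k\le q+2\lceil q/2\rceil . \tag{4.6}
$$
Since $d+2=q+n+1$, condition (4.4) makes both $I^{d+1}(\Psi)$ and $I^{d+2}(\Psi)$ vanish. Hence $\varphi^*$ is an isomorphism. Finally, pulling $U\cup Y$ back by (4.3) and integrating over the fibre gives $mY|_W$. This completes the proof.

In this range, then, the spacetime anomaly factorizes as $X\cup Y$ in integral cohomology. The coupling of $b$ has the bilinear form for which dualization is globally valid [9,10]. The dual potential obeys $d\tilde h=Y$, and its minimal coupling cancels the whole worldvolume anomaly. In terms of $p$ and $d$, (4.4) reads
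$$
d\ge2p+6\quad(p\hbox{ odd}),\qquad d\ge2p+5\quad(p\hbox{ even}). \tag{4.7}
$$

To see what happens below this range we return to framed $N$. A modified Bianchi identity then presents no new problem. The worldvolume carries a $\mathcal B'$-structure, and flux is added on the linking sphere by the action $\mathcal B'\times K_q\to\mathcal B'$. The map (4.3) factors through $\mathcal B'\times(CK_q,K_q)$, where $CK_q$ is the cone. So $\alpha$ pulls back to a coupling in $I^{d+1}(M\mathcal B'\wedge K_q)$ with the same brane anomaly, and Section 2 applies with $\mathcal B'$ in place of $\mathcal B$.

Our second result is that *a prime $\ell$ divides the order of $\mathcal O_q$ for some $\mathcal B$ if and only if*
$$
n\ \ge\ D\equiv2\lceil q/2\rceil(\ell-1). \tag{4.8}
$$
The case $\ell=2$ shows that (4.7) cannot be improved for any $p$.

Suppose first that $n<D$. For $\ell=2$ we have just proved that $\mathcal O_q=0$. For odd $\ell$, complete all spectra at $\ell$. As they are of finite type, this tensors the groups $I^k$ with the $\ell$-adic integers $\hat{\mathbb Z}_\ell$.

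The $(\ell-1)$-th roots of unity $\omega\in\hat{\mathbb Z}_\ell$ act on $K(\hat{\mathbb Z}_\ell,q)$, and hence on $T_q$, by maps $[\omega]$. The idempotent
$$
\varepsilon=\frac1{\ell-1}\sum_\omega\omega^{-1}[\omega] \tag{4.9}
$$
splits off a summand $T'$. The map $S^0\to T_q$ factors through $T'$, because $[\omega]$ acts as $\omega$ on the bottom cell. It is therefore enough to show that $I^n(M\mathcal B\wedge\Phi')=0$, where $\Phi'$ is the fibre of $T'\to H\hat{\mathbb Z}_\ell$.

We use Cartan's description of $H^*(K_q;\mathbb F_\ell)$ [14]. It is a free graded-commutative algebra whose generators are Steenrod operations on $x$. The classes $\vartheta x$ are linearly independent when $\vartheta$ runs over the admissible monomials of excess at most $q$ that do not end in the Bockstein $\beta$.

A product of $k$ generators is multiplied by $\omega^k$ under $[\omega]$. So $H^*(T';\mathbb F_\ell)$ is spanned by the products with $k\equiv1$ mod $(\ell-1)$. Those with $k\ge\ell$ have degree at least $D$ in $T'$; for odd $q$ this uses $x^2=0$. Consequently
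$$
H^i(H\mathbb Z;\mathbb F_\ell)\to H^i(T';\mathbb F_\ell) \tag{4.10}
$$
is onto for $i<D$.

An admissible monomial of excess greater than $q$ begins with $\beta^eP^s$, where $2s+e>q$. Its degree is thus at least $D+1$ for even $q$, and at least $D$ for odd $q$. So (4.10) is injective for $i\le D$ and $i<D$ respectively.

It follows that $\Phi'$ is $(D-1)$-connected for even $q$. For odd $q$ it is $(D-2)$-connected with finite homotopy groups. In both cases (2.1) gives the required vanishing for $n<D$.

Suppose now that $n\ge D$. Take $\mathcal B=BSpin^c\times(S^1)^{n-D}$, that is, add $n-D$ periodic background scalars. Let $y$ be the top class of the torus. Put $i=\lceil q/2\rceil$, and read $P^i$ as $Sq^{2i}$ if $\ell=2$.

The Wu class $v$ of degree $D$, defined by $\int P^iz=\int vz$, has an integral lift $V$ on $BSpin^c$. For odd $\ell$ it is a polynomial in the Pontryagin classes. For $\ell=2$, add the determinant line bundle to obtain a spin bundle. The total Wu class is multiplicative, that of a spin bundle has an integral lift [15], and that of a line bundle is a polynomial in $c_1$.

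Steenrod operations of positive degree annihilate $y$. Moreover $P^ix=\delta\,x^\ell$, where $\delta=1$ for even $q$ and $\delta=0$ for odd $q$. Wu's formula therefore shows that
$$
\frac1\ell\,\big(xV-\delta\,x^\ell\big)\,y \tag{4.11}
$$
has integer integrals on closed $(d+1)$-manifolds. By (2.1) it is the polynomial of a coupling, whose brane has anomaly polynomial $Vy/\ell$.

If a multiple of this anomaly prime to $\ell$ were of GS type, $Vy$ would be divisible by $\ell$ modulo torsion. On $\mathbb{CP}^{\ell i}\times(S^1)^{n-D}$ this is false, because
$$
\int_{\mathbb{CP}^{\ell i}}Vu^i\equiv\int P^i(u^i)=\int u^{\ell i}=1\pmod\ell . \tag{4.12}
$$
This completes the proof of (4.8).

## 5. Anomaly cancellation for fivebranes

Take $p=5$ and $\mathcal B=BSpin$. Modulo torsion, $H^8(BSpin;\mathbb Z)$ has the basis $\lambda^2$ and $s=(p_2-\lambda^2)/2$, and $s$ reduces to $w_8$ [16]. In these terms
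$$
\hat A_2=\frac{7\lambda^2-p_2}{1440}=\frac{3\lambda^2-s}{720}. \tag{5.1}
$$
We have $\Omega_7^{spin}=0$, and the numbers $\hat A_2$ and $\lambda^2$ identify $\Omega_8^{spin}$ with $\mathbb Z^2$. An anomaly is thus a polynomial
$$
r\hat A_2+k\lambda^2,\qquad r,k\in\mathbb Z, \tag{5.2}
$$
and it is of GS type if and only if $720\mid r$. For a supersymmetric worldvolume theory of hyper-, vector and tensor multiplets, $r=n_H-n_V+29n_T$.

The term $k\lambda^2$ is of GS type, so inflow allows any $k$. We shall show that *inflow supplies exactly the multiples of the following values of $r$:*
$$
\begin{array}{c|ccccc}
d&8,\,9&10,\,11&12&13,\,14,\,15&\ge16\\ \hline
r&1&30&180&360&720\\
\mathcal O_q&\mathbb Z/720&\mathbb Z/24&\mathbb Z/4&\mathbb Z/2&0
\end{array} \tag{5.3}
$$
The last column follows from (4.7). For the others, (2.3) tells us that a divisibility condition found in one dimension holds in all higher ones. Likewise, a value realized in one dimension is realized in all lower ones.

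We begin with the divisibility conditions. In $d=10,12,13$ the polynomial of a coupling has no term nonlinear in $x$, so $r\int x\hat A_2$ must be an integer.

Let $Q$ be a smooth intersection of two quadrics in $\mathbb{CP}^7$. It has $c_1=4u$ and $\int u^5=4$, and its total Pontryagin class is
$$
(1+u^2)^8(1+4u^2)^{-2}=1+12u^4 . \tag{5.4}
$$
Its fourth cohomology has no torsion, so $\lambda=0$ and $Q$ is a string manifold. We use it together with two other test manifolds:
$$
\begin{array}{c|c|c|c}
d&\hbox{manifold}&x&\int x(7\lambda^2-p_2)\\ \hline
10&S^1\times Q&tu&-48\\
12&S^1\times\mathbb{CP}^3\times\mathbb{CP}^3&tu_1u_2&56-16=40\\
13&\mathbb{CP}^7&u^3&112-28=84
\end{array} \tag{5.5}
$$
The values of $\int x\hat A_2$ are $-1/30$, $1/36$ and $7/120$. Taken in succession, they show that $r$ is divisible by 30, 180 and 360.

It remains to realize these values. For $d=9$, the Dirac index with coefficients in a line bundle has $r=1$.

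For $d=11$ we use Witten's $E_8$ construction [17]. On a twelve-manifold, each $a\in H^4$ defines an $E_8$ bundle, whose adjoint has Chern character $248+60a+6a^2+a^3/3$. Dirac indices of real bundles are even in this dimension. Subtracting the trivial bundle and halving, we find that
$$
P(a)=\int\Big(30\,a\hat A_2-\tfrac14a^2\lambda+\tfrac16a^3\Big) \tag{5.6}
$$
is an integer. This realizes $r=30$.

For $d=15$, the class $720\hat A_2=3\lambda^2-s$ reduces to the Wu class $w_4^2+w_8$. Hence $360\,x\hat A_2-x^2/2$ has integer integrals, which realizes $r=360$.

For $d=12$ we must show that $180\int x\hat A_2$ is always an integer. First let the thirteen-manifold be $S^1\times M$, with $x=ta$. The number $\int a^2\lambda=-2\big(P(a)+P(-a)\big)$ is even, so
$$
180\int a\hat A_2=6P(a)+\tfrac32\int a^2\lambda-\int a^3\ \in\ \mathbb Z . \tag{5.7}
$$

Such manifolds generate the reduced bordism group. Indeed, by the bar construction, the cofibre of $\Sigma K_4\to K_5$ is obtained from $\Sigma^2K_4\wedge K_4$ by attaching cells of dimension at least 15. So it suffices to prove that $\tilde\Omega^{spin}_{11}(K_4\wedge K_4)=0$.

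Stong showed that $\tilde\Omega_k^{spin}(K_4)=0$ for $k=5,6,7$ [18]. The fibre of $MSpin\wedge K_4\to\Sigma^4H\mathbb Z$ is therefore 7-connected, and it becomes 11-connected on smashing with $K_4$. Thus $\tilde\Omega^{spin}_{11}(K_4\wedge K_4)$ embeds in $H_7(K_4;\mathbb Z)=0$. This completes the proof of (5.3).

The condition in ten dimensions used only the string manifold $S^1\times Q$. By the reduction made before (4.8), it therefore survives a modification of the Bianchi identity. *In any theory with $d\ge10$ that admits string manifolds with vanishing gauge fields as backgrounds, a fivebrane that is a magnetic source for $b$ has*
$$
r\equiv0\pmod{30}. \tag{5.8}
$$

One might hope to repair the GS mechanism with a more elaborate dual field, valued in a higher group or in a generalized cohomology theory. Part of the obstruction survives every such attempt.

Adding background fields means replacing $\mathcal B$ by a fibration $\mathcal B''\to\mathcal B$ with non-empty fibre. Cancellation means that the anomaly vanishes when pulled back to $\mathcal B''$. But the base point of $\mathcal B$ lifts to $\mathcal B''$. Framed manifolds therefore remain allowed, and the image of the anomaly in
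$$
I^n(S^0)={\rm Hom}(\pi^s_{n-1},\mathbb Q/\mathbb Z) \tag{5.9}
$$
is unchanged.

For $n=8$ this group is $\mathbb Z/240$. The class $\hat A_2$ restricts to a generator, the real $e$-invariant of Adams [19], while $\lambda^2$ restricts to zero. Hence *no additional background fields can cancel a fivebrane anomaly unless $240\mid r$.* For strings the same argument, with $\pi_3^s=\mathbb Z/24$, applies to the whole of the obstruction in (3.1).

## 6. Comments and Applications

Consider the heterotic fivebranes with framed normal bundle. Their anomaly polynomials are the eight-forms of the spacetime GS terms. In the normalization of [6] these are
$$
\begin{aligned}
Y_{SO(32)}&=\frac{\lambda^2-s}{24}-\frac{\lambda\,\lambda(E)}{12}+{\rm ch}_4(E),&\qquad \lambda(E)&=\lambda,\\
Y_{E_8\times E_8}&=\frac{\lambda^2-s}{24}-\frac{\lambda(a+a')}{12}+\frac{a^2-aa'+a'^2}{6},&\qquad a+a'&=\lambda .
\end{aligned} \tag{6.1}
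$$
Here $E$ is the gauge bundle in the vector representation, which we take to be a spin bundle, and ${\rm ch}_4(E)=\big(p_1(E)^2-2p_2(E)\big)/12$.

In the first case write $E$ stably as the tangent bundle plus a string bundle $E'$. In the dimensions of interest $\mathcal B'$ is then $BSpin\times BString$. Its integral cohomology in degree eight has the basis $\lambda^2$, $s$ and $\tau=p_2(E')/6$, modulo torsion. In the second case eliminate $a'$, so that $\mathcal B'$ is $BSpin\times K_4$ with the basis $\lambda^2,s,a\lambda,a^2$. Substitution gives
$$
Y_{SO(32)}=\frac{\lambda^2-3s}{8}-\tau,\qquad
Y_{E_8\times E_8}=\frac{3\lambda^2-s}{24}+\frac{a^2-a\lambda}{2}. \tag{6.2}
$$

The type IIA fivebrane has the polynomial $G^2/2-s/24$ [3]. With the M-theory flux quantization $G=a-\lambda/2$ [17], this equals the second expression in (6.2).

In each case the seventh bordism group vanishes, because $BString$ is 7-connected and $\Omega_7^{spin}(K_4)=0$. The polynomial therefore determines the anomaly. Reading off the denominators, we conclude that *the anomaly of a fivebrane of charge $m$ is of GS type over $\mathcal B'$ if and only if $8\mid m$ for $SO(32)$, and if and only if $24\mid m$ for $E_8\times E_8$ and type IIA.*

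If the class $Y$ must be defined without reference to $b$, the condition for $SO(32)$ also becomes $24\mid m$. This is because $s(E)=s+3\tau$, so the classes pulled back from $\mathcal B$ are spanned by $\lambda^2$, $s$ and $3\tau$.

With the gauge fields switched off, all three branes have $r=30m$. Their anomaly on framed seven-manifolds is thus $30m$ mod 240. For a single fivebrane it has order eight, the largest order that (5.8) permits. It follows that *a single heterotic or type IIA fivebrane has no anomaly-free worldvolume action of the kind proposed in [2], whatever gauge fields are added to cancel the anomaly.*

The factor of eight noticed in [11] is therefore an invariant of the brane, which no change of flux quantization can remove. There is no conflict with the consistency of the brane and the bulk taken together [4,5]. The inflow is simply indispensable.

The values $r=24$ for the heterotic string and $r=30$ for the heterotic fivebrane arose in the comparison of anomaly polynomials in [20], and were regarded as coincidences in [2]. Tables (3.1) and (5.3) give them a meaning. Each is the smallest positive value that inflow allows in ten dimensions. For the string this is also the smallest value of GS type, whereas for the fivebrane it is not.

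Our results use the modern criterion for anomaly freedom, which tests the anomaly on all closed $(p+2)$-manifolds and not only on mapping tori. We have assumed that spacetime is oriented and that $b$ is an ordinary form gauge field, without a self-duality constraint. Below the range (4.7) we have found the possible prime factors of $|\mathcal O_q|$ for all $p$, but its exact value only in the cases of Sections 3 and 5. The exact value for general $p$ remains open.
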